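\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the invariance principle for local times at the supremum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the following theorem of Chaumont and Doney: if L\'evy
processes or rescaled random walks converge almost surely to a L\'evy process for
which $0$ is regular for $(0,\infty)$, then their normalized local times at the
supremum converge in probability, uniformly on compact sets. The proof compares
the local time with the number of successive rises of the supremum by $\eps$. The
error satisfies a universal bound, which follows from the strong Markov property.
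We obtain convergence in mean, and only the suprema need to converge. The
invariance principle for ladder processes, which was the starting point of the
original proof, is recovered as an application.
\end{abstract}

\section{Introduction}

Local times are not continuous functionals of the path, so an invariance
principle for a sequence of processes does not by itself carry over to their
local times. For the local time at the supremum of a L\'evy process, it does.
This was shown by Greenwood, Omey and Teugels \cite{got} for a single walk
attracted to a stable law, and by Duquesne and Le Gall \cite{dlg} for sequences
of downwards skip-free walks. The general result is due to Chaumont and Doney
\cite[Theorems 2 and 3]{cd}, who only require that $0$ be regular for
$(0,\infty)$ for the limit.

We know of two approaches to the general result. The first is that of \cite{cd}.
It begins by proving that the bivariate ladder processes converge in law, using
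Fristedt's formula and Rogozin's criterion. Vigon's equation shows that the
L\'evy measure of the ladder height has no atoms, and the convergence criterion
for triangular arrays gives the asymptotics of its discrete analogues. The local
time is then approximated in two different ways, according to whether this
measure is finite or not. A discretization and a diagonal argument finally lead
from random walks to L\'evy processes.

The second approach is that of Mijatovi\'c and Uribe Bravo \cite{mu}. They prove
a limit theorem for general regenerative processes by means of the nested arrays
of Greenwood and Pitman \cite{gp}. To apply it, one has to check that the
endpoints of excursions converge. Their Theorem 4 does this for reflected random
walks, when $0$ is regular for both half-lines for the limit.

In this paper we prove the full result, for random walks and L\'evy processes at
once, from a single inequality. Let $N_t$ count the successive rises by $\eps$ of
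the supremum $M$ before time $t$, let $\ee$ be an independent exponential time,
and put $p=\p(M_\ee\le\eps)$. We show that the normalized local time always
satisfies
\[
\e\,|L_\ee-pN_\ee|\le 2\sqrt p\,.
\]
The counter $N$ is a lower semicontinuous function of $M$, and $pN_\ee$ has mean
one, so Scheff\'e's lemma lets us pass to the limit. The argument needs no
excursion theory, no L\'evy measure and no preliminary limit theorem. The only
fluctuation identity which appears is that of Sparre Andersen, and it serves only
to write the norming constant in the form used in \cite{cd}.

Several ingredients are borrowed. The plan of comparing both local times with a
coarser functional of the path is that of \cite{cd} and \cite{mu}, and
constructions of local time by counting are classical, see Fristedt and Taylor
\cite{ft}. Our $N$ is essentially a covering number of the range of the ladder
height process. For a fixed subordinator, Savov \cite{sa} proved a strong law for
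such covering numbers and Barker \cite{ba} a central limit theorem. The proof of
our inequality combines the computation behind Wald's identities with a moment
bound of Khas'minskii's type \cite{kh}. Our contribution is to observe that the
resulting estimate is uniform over all processes, and that this makes the
invariance principle almost immediate.

Section \ref{prelim} fixes the notation and Section \ref{main} contains the
proof. In the last section we deduce the convergence of the ladder processes.

\section{Preliminaries}\label{prelim}

We consider two kinds of processes $X$, both starting from $0$. For each of them
we write $M_t=\sup_{s\le t}X_s$ and $(\mathcal F_t)$ for the usual augmentation
of the natural filtration. We define a local time $L$ and a random measure $\ell$
on $[0,\infty)$ as follows.

\medskip
\noindent\emph{The continuous case.} Here $X$ is a L\'evy process for which $0$
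is regular for $(0,\infty)$, that is, $M_t>0$ a.s.\ for all $t>0$. We denote by
$L$ the local time of $M-X$ at $0$, see \cite[Chapters IV and VI]{be}. It is a
continuous additive functional of $M-X$ which increases only on the closure of
$\{t:X_t=M_t\}$. We set $\ell(dt)=dL_t$ and normalize by
\begin{equation}\label{norm}
\e\int_0^\infty e^{-t}\,\ell(dt)=1\,.
\end{equation}
A stopping time $\rho$ is called a \emph{ladder time} if $X_\rho=M_\rho$ a.s.\ on
$\{\rho<\infty\}$.

\medskip
\noindent\emph{The discrete case.} Here $X_t=S_{[nt]}$, where $S$ is any random
walk and $n\ge1$. The strict ladder epochs are $T_0=0$ and
$T_{k+1}=\min\{j>T_k:S_j>S_{T_k}\}$, possibly infinite, and they are counted
by\footnote{Thus $\Lambda_{T_k}=k$, which is the property used in \cite{cd}. The
displayed definition of $\Lambda$ in the arXiv version of \cite{cd} also counts
returns from below to the current maximum. These do not occur when the step law
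is diffuse, and otherwise they have to be left out for the constant (\ref{a}) to
be the right one.}
$\Lambda_j=\#\{k\ge1:T_k\le j\}$. We set
\begin{equation}\label{a}
a=\exp\Big(\sum_{k\ge1}\frac1k\,e^{-k/n}\,\p(S_k>0)\Big),\qquad
L_t=\frac{\Lambda_{[nt]}}a\,,\qquad
\ell=\frac1a\sum_{k\ge0,\;T_k<\infty}\delta_{T_k/n}\,.
\end{equation}
So $\ell$ is $dL$ together with an atom of mass $1/a$ at the origin. Sparre
Andersen's identity \cite[Section XII.7]{fe} states that
$1-\e(s^{T_1})=\exp(-\sum_{k\ge1}k^{-1}s^k\,\p(S_k>0))$ for $0<s<1$. Hence
$\sum_{k\ge0}\e(e^{-T_k/n})=(1-\e(e^{-T_1/n}))^{-1}=a$, and (\ref{norm}) holds in
this case too. A stopping time $\rho$ is called a \emph{ladder time} if $n\rho$
is one of the $T_k$ a.s.\ on $\{\rho<\infty\}$.

\medskip
In both cases, for $u\ge0$,
\[
\tau_u=\inf\{t:\ell[0,t]>u\}
\]
is a ladder time. Indeed, in the discrete case it equals $T_{[au]}/n$, and in the
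continuous case it is, when finite, a limit from the right of zeros of $M-X$.

Throughout, $\ee$ is an exponential variable with mean $1$, independent of all
the processes considered. Then (\ref{norm}) reads $\e\,\ell[0,\ee)=1$. The strong
Markov property, the additivity of $\ell$ and the lack of memory of $\ee$ give
the following restart property.

\begin{itemize}
\item[(R)] If $\rho$ is a ladder time then, given $\{\rho<\ee\}$, the triple
$(X_{\rho+\cdot}-X_\rho,\ \ell(\rho+\cdot),\ \ee-\rho)$ is independent of
$\mathcal F_\rho$ and has the law of $(X,\ell,\ee)$.
\end{itemize}

Objects attached to a process $X^{(n)}$ carry the index $n$. If $X^{(n)}\to X$
a.s.\ in the Skorokhod space $\mathcal D([0,\infty))$, then
\begin{equation}\label{hyp}
\text{a.s.,}\quad M^{(n)}_t\longrightarrow M_t\quad
\text{at every continuity point $t$ of $M$.}
\end{equation}
Indeed, if $\lambda_n$ are time changes with $\lambda_n\to\mathrm{id}$ and
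$X^{(n)}\circ\lambda_n\to X$ locally uniformly, then also
$M^{(n)}\circ\lambda_n\to M$ locally uniformly.

\section{Main results}\label{main}

By Markov's inequality, the following statement contains Theorems 2 and 3 of
\cite{cd}.

\begin{theorem}\label{th1}
Let $X$ be a L\'evy process for which $0$ is regular for $(0,\infty)$. For each
$n$, let $X^{(n)}$ be either a L\'evy process with the same property, or
$X^{(n)}_t=S^{(n)}_{[nt]}$ for some random walk $S^{(n)}$, in which case
$L^{(n)}_t=a_n^{-1}\Lambda^{(n)}_{[nt]}$ with $a_n$ given by $(\ref{a})$. Assume
that $X^{(n)}\to X$ a.s.\ in $\mathcal D([0,\infty))$, or merely that
$(\ref{hyp})$ holds. Then for every $t\ge0$,
\[
\lim_{n\to\infty}\e\Big(\sup_{s\le t}|L^{(n)}_s-L_s|\Big)=0\,.
\]
\end{theorem}

\noindent We need two lemmas. Fix $\eps>0$ and define
\[
\sigma_0=0\,,\qquad \sigma_{k+1}=\inf\{t:M_t>M_{\sigma_k}+\eps\}\,,\qquad
N_t=\#\{k\ge0:\sigma_k<t\}\,,
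\]
with $\sigma_{k+1}=\infty$ if $\sigma_k=\infty$. Since $M_{\sigma_k}\ge k\eps$
whenever $\sigma_k<\infty$, the number $N_t$ is finite.

\begin{lemma}\label{lem1}
In both the continuous and the discrete case, with $p=\p(M_\ee\le\eps)$,
\[
\e(pN_\ee)=1\qquad\text{and}\qquad \e\,|L_\ee-pN_\ee|\le2\sqrt p\,.
\]
\end{lemma}

\begin{proof}
Before time $\sigma_{k+1}$, the process $X$ does not exceed $M_{\sigma_k}+\eps$.
At that time, if it is finite, $X$ is at or above this level, and strictly above
in the discrete case. So the $\sigma_k$ are ladder times, and
$\sigma_{k+1}-\sigma_k$ is the time $\sigma_1$ of the process restarted at
$\sigma_k$. As $M$ is a.s.\ continuous at $\ee$, we have $p=\p(\sigma_1\ge\ee)$,
which is positive because $\sigma_1>0$. Put
\[
A_k=\{\sigma_k<\ee\}\,,\qquad
\xi_k=\ell[\sigma_k\wedge\ee,\,\sigma_{k+1}\wedge\ee)\,,\qquad \xi=\xi_0\,.
\]
By (R), $\p(A_k)=(1-p)^k$ and, given $A_k$, the variable $\xi_k$ is independent
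of $\mathcal F_{\sigma_k}$ and distributed as $\xi$. Off $A_k$ it vanishes.
Summing over $k$ gives $\e N_\ee=1/p$ and $1=\e\,\ell[0,\ee)=\e(\xi)/p$. Thus
$\e(\xi)=p$.

Next we bound the variance of $\xi$. For $u\ge0$ we have
$\{\xi>u\}=\{\tau_u<\sigma_1\}\cap\{\tau_u<\ee\}$. On this event, let $\sigma_1'$
and $\xi'$ be the variables $\sigma_1$ and $\xi$ of the triple restarted at
$\tau_u$. Since $X_{\tau_u}\ge0$, we have $\sigma_1\le\tau_u+\sigma_1'$, and
since $\ell[0,\tau_u)\le u$, it follows that $\xi\le u+\xi'$. Now
$\{\tau_u<\sigma_1\}\in\mathcal F_{\tau_u}$, so (R) yields
\[
\e\big((\xi-u)^+\big)\le p\,\p(\xi>u)\,.
\]
Integrating over $u$, we get $\frac12\e(\xi^2)\le p^2$, that is,
$\mathrm{Var}(\xi)\le p^2$.

The variables $D_k=\xi_k-p\ind_{A_k}$ are orthogonal in $L^2$. Indeed, $D_k$
vanishes off $A_k$, and given $A_k$ it is centred and independent of
$\mathcal F_{\sigma_k}$. On the other hand, for $j<k$, $D_j$ agrees on $A_k$ with
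the $\mathcal F_{\sigma_k}$-measurable variable $\ell[\sigma_j,\sigma_{j+1})-p$.
Since $\sum_kD_k=\ell[0,\ee)-pN_\ee$, we obtain
\[
\e\Big(\big(\ell[0,\ee)-pN_\ee\big)^2\Big)
=\sum_{k\ge0}\p(A_k)\,\mathrm{Var}(\xi)\le p\,.
\]
In the continuous case $L_\ee=\ell[0,\ee)$. In the discrete case the two differ
by at most $1/a$, and $1/a\le p$ because $\xi\ge\ell\{0\}=1/a$. In either case
$\e|L_\ee-pN_\ee|\le\sqrt p+p\le2\sqrt p$.
\end{proof}

\noindent The second lemma is deterministic.

\begin{lemma}\label{lem2}
Let $M^{(n)}$ and $M$ be nondecreasing right-continuous functions on
$[0,\infty)$, vanishing at $0$, such that $M^{(n)}\to M$ at the continuity points
of $M$. Then $\liminf_nN^{(n)}_t\ge N_t$ for all $t$.
\end{lemma}

\begin{proof}
It suffices to show that, whenever $\sigma_k<\infty$,
\[
\limsup_n\sigma_k^{(n)}\le\sigma_k\qquad\text{and}\qquad
\limsup_nM^{(n)}(\sigma_k^{(n)})\le M(\sigma_k)\,.
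\]
This is trivial for $k=0$. Suppose that it holds for $k$, and let
$s>\sigma_{k+1}$ be a continuity point of $M$. Then $M_s>M(\sigma_k)+\eps$, so
$M^{(n)}_s>M^{(n)}(\sigma^{(n)}_k)+\eps$ for all large $n$. For such $n$ we have
$\sigma^{(n)}_{k+1}\le s$, and hence
$M^{(n)}(\sigma^{(n)}_{k+1})\le M^{(n)}_s$. Let $n\to\infty$, and then
$s\downarrow\sigma_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{th1}$]
Choose $\eps>0$ with $\p(M_\ee=\eps)=0$. By (\ref{hyp}), $M^{(n)}_\ee\to M_\ee$
a.s., so $p_n=\p(M^{(n)}_\ee\le\eps)\to p$. Lemma \ref{lem2} then gives
$\liminf_np_nN^{(n)}_\ee\ge pN_\ee$ a.s. All these variables have mean $1$, so by
dominated convergence
\[
\e\,|p_nN^{(n)}_\ee-pN_\ee|=2\,\e\big((pN_\ee-p_nN^{(n)}_\ee)^+\big)
\longrightarrow0\,.
\]
Applying Lemma \ref{lem1} to $X^{(n)}$ and to $X$, we find that
$\limsup_n\e|L^{(n)}_\ee-L_\ee|\le4\sqrt p$. As $\eps\downarrow0$, $p$ tends to
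$\p(M_\ee=0)$, which is $0$ by regularity. We have proved that
\[
\e(\eta_n)\longrightarrow0\,,\qquad\text{where}\quad
\eta_n=\int_0^\infty e^{-v}\,|L^{(n)}_v-L_v|\,dv\,.
\]

Uniformity comes from monotonicity. Extend $L$ and $L^{(n)}$ by $0$ on
$(-\infty,0)$, and let $0<h\le1$. The value $L^{(n)}_s$ lies between the averages
of $L^{(n)}$ over $[s-h,s]$ and over $[s,s+h]$. For $s\le t$, these differ from
the corresponding averages of $L$ by at most $e^{t+1}\eta_n/h$. Therefore
\[
\sup_{s\le t}|L^{(n)}_s-L_s|\le\sup_{s\le t}\,(L_{s+h}-L_{s-h})
+e^{t+1}\eta_n/h\,.
\]
The first term on the right tends to $0$ with $h$, because $L$ is continuous. It
is bounded by $L_{t+1}$, which is integrable by (\ref{norm}). Take expectations,
let $n\to\infty$, and then $h\downarrow0$.
\end{proof}

\begin{rem}\label{rem1}
The proof also shows that $a_n\to\infty$ when the $X^{(n)}$ are random walks,
since $1/a_n\le p_n\to p$ and $p$ is arbitrarily small.
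\end{rem}

\begin{rem}
The same proof applies to the weak ladder epochs of the walks, with
$\p(S_k\ge0)$ in place of $\p(S_k>0)$ in $(\ref{a})$.
\end{rem}

\section{Applications to ladder processes}

We now recover the invariance principles for ladder processes, see Theorem 1 and
Corollary 2 of \cite{cd}. Let $E=[0,\infty)^2\cup\{\partial\}$ be the one-point
compactification of the quadrant, with a metric $d$, and put
$z+\partial=\partial$ for $z\in E$. The ladder process is
\[
Z_u=(\tau_u,M_{\tau_u})\quad\text{if }\tau_u<\infty\,,\qquad
Z_u=\partial\quad\text{otherwise.}
\]
In the continuous case it is a possibly killed bivariate subordinator starting
from $0$, see \cite[Section VI.1]{be}. In the discrete case it is the rescaled
ladder walk $(n^{-1}T_{[au]},S(T_{[au]}))$. We write $\widehat L$ and
$\widehat Z$ for the local time and the ladder process of $-X$.

\begin{theorem}\label{th2}
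Let $X$ and $X^{(n)}$ be processes of the kinds allowed in Theorem $\ref{th1}$.
\begin{itemize}
\item[$1.$] If $(\ref{hyp})$ holds, then $Z^{(n)}_u\to Z_u$ in probability for
every $u\ge0$.
\item[$2.$] If $X^{(n)}\to X$ in law in $\mathcal D([0,\infty))$, then
$(X^{(n)},L^{(n)},Z^{(n)})\to(X,L,Z)$ in law, in the product of the Skorokhod
spaces. If $-X$ and $-X^{(n)}$ are also of the kinds allowed in Theorem
$\ref{th1}$, this holds jointly with
$(\widehat L^{(n)},\widehat Z^{(n)})\to(\widehat L,\widehat Z)$.
\end{itemize}
\end{theorem}

\begin{proof}
1. We may take $u>0$. By Theorem \ref{th1} and Remark \ref{rem1}, every
subsequence has a further one along which, a.s., $\ell^{(n)}[0,t]\to L_t$ for all
$t$. We work along the latter. Almost surely $Z$ is continuous at $u$, so that
$L_t<u$ for $t<\tau_u$, while $L_t>u$ for $t>\tau_u$. It follows that
$\tau^{(n)}_u\to\tau_u$, which is enough when $\tau_u=\infty$. When
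$\tau_u<\infty$, we have $\tau_v<\tau_u$ for $v<u$, and
$M_{\tau_v}\to M_{\tau_u}$ as $v\uparrow u$. Hence $M$ is continuous at $\tau_u$,
and (\ref{hyp}) and monotonicity give $M^{(n)}(\tau_u^{(n)})\to M(\tau_u)$.

2. By Skorokhod's representation theorem we may assume that $X^{(n)}\to X$ a.s.
In view of Theorem \ref{th1} and part 1, applied to $X^{(n)}$ and if necessary to
$-X^{(n)}$, it only remains to prove that $(Z^{(n)})$ is tight. As $E$ is
compact, Aldous's criterion \cite[Theorems 16.10 and 16.11]{ka} reduces this to
showing that $d(Z^{(n)}_{\rho_n},Z^{(n)}_{\rho_n+h_n})\to0$ in probability, for
all uniformly bounded stopping times $\rho_n$ of $Z^{(n)}$ and all constants
$h_n\downarrow0$. By the strong Markov property,
$Z^{(n)}_{\rho_n+h_n}=Z^{(n)}_{\rho_n}+W_n$, where $W_n$ is stochastically
dominated, in each coordinate, by $Z^{(n)}_{h_n+1/a_n}$. (Here $1/a_n$ is read as
$0$ in the continuous case.) Part 1 and the right-continuity of $Z$ at $0$ show
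that $W_n\to0$ in probability. Addition is uniformly continuous on $E\times E$,
and the result follows.
\end{proof}

\begin{rem}
If $X$ does not drift to $-\infty$, then $Z$ never reaches $\partial$ and we
obtain the usual functional convergence. Otherwise our convention differs from
that of \cite{cd}, where killed paths are stopped at their lifetime. We use $E$
because $X$ may drift to $-\infty$ although no $S^{(n)}$ does, as one sees by
adding very rare and very large positive steps. The killing of $Z$ is then the
limit of a large jump of $Z^{(n)}$.
\end{rem}

\end{document}
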